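\documentclass[final,leqno]{siamltex}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Step}[1]{\par\medskip\noindent{\em Step #1.}\ }

\title{A fluidity model as the macroscopic limit of the H\'ebraud--Lequeux equation near the glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a closed, time-dependent constitutive law from the nonlinear H\'ebraud--Lequeux equation near its glass transition. The shear rate may vanish, jump and change sign. The initial condition need not be close to equilibrium, and the limit does not depend on it. The law is an explicit multimode Maxwell model with a self-consistent fluidity. It exhibits a yield stress, aging and rejuvenation by shear. We prove convergence with a rate, and we study the well-posedness and the long-time behavior of the law. We also obtain the corresponding hydrodynamic limit for the multiscale Couette flow.
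\end{abstract}

\section{Introduction}

\paragraph{Generalities} The subject of this article is the H\'ebraud--Lequeux equation~\cite{HL}
\begin{equation}\label{HL}
\partial_tp+\dot\gamma(t)\,\partial_\sigma p=D(t)\,\partial_\sigma^2p-\chi p+\frac{D(t)}{\alpha}\,\delta_0,
\qquad D(t)=\alpha\int\chi\,p(t,\sigma)\,d\sigma .
\end{equation}
Here $p(t,\cdot)$ is the probability density of the stress $\sigma\in\mathbb R$ in a mesoscopic block of material, $\dot\gamma$ is the shear rate, $\chi$ is the indicator function of $\{|\sigma|>1\}$, and $\alpha>0$. The macroscopic observables are the \emph{fluidity} $D$ and the stress $\tau=\int\sigma p\,d\sigma$. We look for equations that determine them from $\dot\gamma$ alone.

The initial condition $p_0$ is a probability density such that
\begin{equation}\label{H1}
p_0\in L^\infty(\mathbb R),\qquad\int|\sigma|p_0<\infty,\qquad\int\chi p_0>0 .
\end{equation}
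By \cite[Theorem 1.1]{CCG}, for $\dot\gamma\in L^2_{\rm loc}$, equation~\eqref{HL} then has a unique solution in $L^\infty_t(L^1\cap L^2)\cap L^2_t(H^1)$ on every bounded time interval. This solution is a bounded probability density, $p\in C^0_t(L^1)$, $\sigma p\in L^\infty_t(L^1)$, and $D$ is continuous and positive. We also assume that the sample is initially fluidized, in the sense that
\begin{equation}\label{H2}
\int_{|\sigma|>r}p_0(\sigma)\,d\sigma\ge(1-r)^2\qquad\text{for all }r\in[0,1].
\end{equation}
This holds for every density bounded by $1/2$ on $[-1,1]$. It therefore holds for any density that vanishes at infinity, after a large enough step strain. It also holds for all the fluid equilibria (see Section~\ref{sec:stat}).

The model has a glass transition at $\alpha=1/2$. Given $a\in\mathbb R$ and $g\in L^\infty_{\rm loc}([0,\infty))$, we set
\begin{equation}\label{scaling}
\alpha=\tfrac12+a\eps,\quad\theta=\eps^2t,\quad\dot\gamma=\eps^{5/2}g(\theta),\quad D=\eps^2f_\eps(\theta),\quad\tau=\eps^{1/2}\Sigma_\eps(\theta).
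\end{equation}
Throughout, $k$ runs over the odd positive integers and $\lambda_k=k^2\pi^2$. We prove that, as $\eps\to0$, the pair $(f_\eps,\Sigma_\eps)$ converges to the solution $(f,\Sigma)$ of
\begin{equation}\label{law}
\left\{\begin{aligned}
&\frac{d\tau_k}{d\theta}=-\lambda_kf\tau_k+g,\qquad\frac{dN_k}{d\theta}=-\lambda_kfN_k+g\tau_k,\qquad\frac{dZ}{d\theta}=-\pi^2fZ,\\
&\sqrt f=a+Z+4\sum_kN_k,\qquad\Sigma=8\sum_k\frac{\tau_k}{\lambda_k},\\
&\tau_k(0)=N_k(0)=0,\qquad Z(0^+)=+\infty .
\end{aligned}\right.
\end{equation}
More precisely, Theorem~\ref{th:main} states that, for every $\kappa\in(0,1/2)$,
\[
|f_\eps/f-1|+|\Sigma_\eps-\Sigma|\le C\eps^\kappa\theta^{-1/2}
\]
on every interval $(0,T]$ on which \eqref{law} has a solution. The solution is global for every $g$ if $a\ge0$. For $a<0$ it is global as soon as the sign changes of $g$ do not accumulate.

\paragraph{Some elements on the modeling} In \eqref{HL}, a block is loaded elastically and relaxes at unit rate once its stress exceeds the threshold. Each relaxation perturbs the other blocks, which produces the diffusion term. This feedback is responsible for the glass transition.

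In macroscopic computations, such materials are usually described by \emph{fluidity models}, in which the relaxation rate of a Maxwell equation has its own dynamics. Derec, Ajdari and Lequeux~\cite{DAL} proposed these models as Landau-type expansions near a fluid--paste transition, for samples first fluidized by a strong shear. This is the situation described by \eqref{H2} and \eqref{scaling}.

Benoit, Le Bris and Leli\`evre~\cite{BLL} took up the problem of deriving such a model from the mesoscopic scale. They treated the linear equation obtained by removing the diffusion, with a slowly varying shear rate bounded away from zero. They left open both the nonlinear equation and vanishing shear rates. In their regime, the solution stays close to the stationary state of the current shear rate. In the regime~\eqref{scaling}, the material relaxes on the time scale of the forcing, and the limit is an evolution equation with memory.

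Convergence to equilibrium for the H\'ebraud--Lequeux model was studied in~\cite{CL}, and the coupling with a Couette flow in~\cite{CCGL}. The stationary flow curves at low shear were analyzed by Olivier~\cite{O} and by Olivier and Renardy~\cite{OR}. A formal stationary expansion near the transition is given in~\cite{BCA}. Aging at rest and the linear response were obtained by formal asymptotics by Sollich, Olivier and Bresch~\cite{SOB} and, at the critical point, by Parley, Mandal and Sollich~\cite{PMS}. System~\eqref{law} reproduces these flow curves and aging laws near the transition. To our knowledge, it has not been obtained before, even formally.

We borrow the exponential boundary layer at the threshold from \cite{OR,SOB}. Using the accumulated activity as a time variable is a device known for integrate-and-fire equations, see~\cite{DZ}. The main observation of the proof is that, in this variable, a primitive of the even part of $p$ obeys a comparison principle. This principle determines $\sqrt D$ pointwise in time, without any regularity of the shear rate.

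\paragraph{Plan of the article} Section~\ref{sec:stat} describes stationary states and explains the scaling. Sections~\ref{sec:exist} and~\ref{sec:long} concern the well-posedness and the long-time behavior of~\eqref{law}. Section~\ref{sec:meso} contains the estimates on \eqref{HL} that close the macroscopic equations. The limit is proved in Section~\ref{sec:limit}, and is extended to the Couette flow in Section~\ref{sec:couette}. We write $A\asymp B$ when $A/B$ lies between two positive constants. A dot on a function of $\theta$ denotes $d/d\theta$.

\section{Stationary states}\label{sec:stat}

For $\dot\gamma=0$ and $\alpha>1/2$, equation~\eqref{HL} has the fluid equilibrium
\[
2\alpha p=\begin{cases}1+y-|\sigma|,&|\sigma|\le1,\\ y\,e^{-(|\sigma|-1)/y},&|\sigma|>1,\end{cases}
\qquad D=y^2,\qquad y+y^2=\alpha-\tfrac12,\quad y>0 .
\]
It satisfies \eqref{H2}, because its mass outside $[-r,r]$ is $(\ell^2/2+y\ell+y^2)/(1/2+y+y^2)$, with $\ell=1-r$. When $\alpha-1/2$ is of order $\eps$, the relaxation time $1/D$ is of order $\eps^{-2}$. By symmetry, a strain acts on $D$ only at second order. A strain of order $\eps^{1/2}$ per relaxation time therefore competes with $\alpha-1/2$. This motivates~\eqref{scaling}.

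\begin{lemma}\label{lem:stat}
For a constant $g_\infty\ne0$, the equations in \eqref{law} have a unique stationary state. It is given by
\begin{equation}\label{flow}
\sqrt{f_\infty}=a+\frac{g_\infty^2}{24f_\infty^2},\qquad\Sigma_\infty=\frac{g_\infty}{12f_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Stationarity forces $f>0$, $Z=0$, $\tau_k=g_\infty/(\lambda_kf)$ and $N_k=\tau_k^2$. Since $\sum\lambda_k^{-2}=1/96$, we obtain~\eqref{flow}. By monotonicity, the first equation has exactly one positive root.
\end{proof}

The flow curve is thus $g_\infty=12\Sigma_\infty(a+6\Sigma_\infty^2)_+^2$. At low shear it is Newtonian if $a>0$, and it is a power law of exponent $1/5$ if $a=0$. If $a<0$, it is a Herschel--Bulkley law of exponent $1/2$, with yield stress $\sqrt{|a|/6}$.

\section{Existence and uniqueness}\label{sec:exist}

A solution of \eqref{law} on $(0,T]$ is required to have $f$ and $Z$ continuous and positive there.

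\begin{theorem}[Existence and uniqueness]\label{th:exist}
Let $a\in\mathbb R$ and $g\in L^\infty_{\rm loc}([0,\infty))$. System~\eqref{law} has a unique maximal solution, defined on an interval $(0,T^*)$. If $T^*<\infty$, then $\liminf_{\theta\to T^*}f=0$. Moreover, $T^*=\infty$ in each of the following cases:
\begin{itemize}
\item[(i)] $a\ge0$;
\item[(ii)] every $\theta>0$ has a left neighborhood on which $g\ge0$ a.e.\ or $g\le0$ a.e.
\end{itemize}
\end{theorem}

We first introduce some notation and prove a stability lemma. Set $\Gamma(\theta)=\int_0^\theta g$, $S_f=\int_{\theta'}^\theta f$, and
\[
\Theta(s)=\sum_ke^{-\lambda_ks}=\frac1{4\sqrt{\pi s}}\sum_{j\in\mathbb Z}(-1)^je^{-j^2/4s},\qquad G(s)=8\int_s^\infty\Theta .
\]
The second expression for $\Theta$ is Poisson's formula. We have $0\le G\le1$ and $\Theta(s)+s|\Theta'(s)|\le Cs^{-1/2}$. Solving the equations for the modes gives
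\[
\tau_k=\int_0^\theta e^{-\lambda_kS_f}g(\theta')\,d\theta',\qquad N_k=\int_0^\theta e^{-\lambda_kS_f}g(\theta')\big(\Gamma(\theta)-\Gamma(\theta')\big)d\theta' .
\]
Hence $N=\sum N_k$ and $\Sigma$ are the functionals
\begin{equation}\label{func}
N[f,g]=\int_0^\theta\Theta(S_f)\,g(\theta')\big(\Gamma(\theta)-\Gamma(\theta')\big)d\theta',\qquad\Sigma[f,g]=\int_0^\theta G(S_f)\,g(\theta')\,d\theta' .
\end{equation}
Since $(\frac d{d\theta}+\lambda_kf)(N_k-\tau_k^2/2)=\lambda_kf\tau_k^2/2$, we have $N_k\ge\tau_k^2/2\ge0$. Thus $\sqrt f\ge a+Z$, and $f(0^+)=+\infty$. We say that a solution on $(0,T]$ has \emph{size $K$} if
\[
|a|,\quad T,\quad\|g\|_{L^\infty(0,T)},\quad\sup\nolimits_{(0,T]}1/f\quad\text{are all at most }K .
\]
Every solution on $(0,T]$ has a finite size. With $\xi=Z^{-2}$ and $m=\sqrt f/Z$, system~\eqref{law} becomes
\begin{equation}\label{reg}
m=1+\sqrt\xi\,\big(a+4N[f,g]\big),\qquad\xi f=m^2,\qquad\dot\xi=2\pi^2m^2,\qquad\xi(0)=0 .
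\end{equation}
For a solution of size $K$, we have $N\le C$, $\dot\xi\le C(1+\xi)$ and $1/m=1-(a+4N)/\sqrt f\le C$. Therefore, with constants that depend only on $K$,
\begin{equation}\label{size}
m\asymp1,\qquad\xi\asymp\theta,\qquad f\asymp1/\theta .
\end{equation}

Next, let $f,\tilde f$ be bounded below and let $g,\tilde g$ be bounded. Put
\[
I(\theta)=\int_0^\theta\theta'|f-\tilde f|(\theta')\,d\theta',\qquad\omega=\|g-\tilde g\|_{L^\infty(0,T)} .
\]
Replacing $f$ by $\tilde f$ changes each integrand in \eqref{func} by at most $C(\theta-\theta')^{-1/2}\int_{\theta'}^\theta|f-\tilde f|$. Since $\int_0^{\theta''}(\theta-\theta')^{-1/2}d\theta'\le2\theta''/\sqrt\theta$, Fubini's theorem gives
\begin{equation}\label{kernel}
\big|N[f,g]-N[\tilde f,\tilde g]\big|+\big|\Sigma[f,g]-\Sigma[\tilde f,\tilde g]\big|\le C\big(\theta^{-1/2}I(\theta)+\omega\big).
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
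Consider a solution of size $K$ on $(0,T]$. Let $\eps\in[0,1]$, $\kappa\in(0,1)$, $\hat\theta=\theta+\eps^2$ and $\rho=(\eps^2/\hat\theta)^{\kappa/2}$. Let $\tilde f$ be continuous, $\tilde\xi$ Lipschitz and $|\tilde g|\le K$ on $(0,T]$, and define $\tilde m=1+\tilde\xi^{1/2}(a+4N[\tilde f,\tilde g])$. Assume that
\[
\tilde\xi/\hat\theta\in[1/K,K],\qquad\hat\theta\tilde f\in[1/K,K],\qquad|\tilde\xi\tilde f-\tilde m^2|+\Big|\frac{d\tilde\xi}{d\theta}-2\pi^2\tilde m^2\Big|\le K\rho .
\]
Then $|\tilde m-m|\le C(\eps^\kappa+\omega)$ and $|\tilde f/f-1|\le C(\rho+\omega)$, with $C=C(K,\kappa)$.
\end{lemma}

\begin{proof}
Let $X=|\xi-\tilde\xi|$. The functions $m$ and $\tilde m$ are bounded, and \eqref{kernel} gives
\begin{equation}\label{dm}
|m-\tilde m|\le C\big(\hat\theta^{-1/2}X+I+\omega\big).
\end{equation}
We integrate the equations for $\xi$ and $\tilde\xi$. As $X(0)+\int_0^\theta\rho\le C\hat\theta\rho$, we find
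\[
X\le C\hat\theta(\rho+I+\omega)+C\int_0^\theta\hat\theta^{-1/2}X .
\]
The first term is nondecreasing, so $X\le C\hat\theta(\rho+I+\omega)$ by Gronwall's lemma. The identity $\xi(f-\tilde f)=m^2-\tilde\xi\tilde f+\tilde f(\tilde\xi-\xi)$ then yields
\[
\dot I=\theta|f-\tilde f|\le C(\rho+I+\omega).
\]
Hence $I\le C(\eps^\kappa+\omega)$. Both estimates follow, because $\hat\theta^{1/2}\rho\le C\eps^\kappa\le C'\rho$.
\end{proof}

\medskip
{\em Proof of Theorem~\ref{th:exist}.} Uniqueness follows from \eqref{size} and Lemma~\ref{lem:stab} with $\eps=\omega=0$.

\Step{1: Local existence} Suppose that $m$ is known on $[0,T_0]$. We allow $T_0=0$, with $m(0)=1$. Consider the continuous extensions of $m$ to $[0,T_0+h]$ that stay within $m(T_0)/2$ of $m(T_0)$ after time $T_0$. For such an extension, define $\xi$ and $f$ by the last three relations in \eqref{reg}, and set $\mathcal M(m)=1+\sqrt\xi(a+4N[f,g])$.

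For two extensions at uniform distance $d$, we have $|\xi-\tilde\xi|\le Cd(\theta-T_0)_+$ and $I\le Cdh$. By \eqref{kernel}, the Lipschitz constant of $\mathcal M$ is at most $C\sqrt h$. The image of the constant extension is continuous and equals $m(T_0)$ at $T_0$. For small $h$, the map $\mathcal M$ is thus a contraction of this set of extensions into itself.

If $T^*<\infty$ and $\inf f>0$, then $\xi$, $N$ and $m$ extend continuously to $T^*$ by \eqref{size} and \eqref{func}, with $m(T^*)>0$. The solution could then be continued. This proves the criterion on $f$.

\Step{2: Case (i)} Assume $T^*<\infty$, for any value of $a$. The functions $\tau_k$ and $N_k$ are bounded uniformly in $k$. Integrating the equation for $N_k$ over a compact interval $J\subset[T^*/2,T^*)$ gives $\int_JfN_k\le C/\lambda_k$. Multiplying the equation for $\sqrt f$ by $f$, we deduce
\begin{equation}\label{f32}
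\int_Jf^{3/2}\le C\int_Jf+C,\qquad\text{and hence}\qquad\int_Jf\le C .
\end{equation}
So $f$ is integrable near $T^*$, and $Z(T^*)>0$. If $a\ge0$, then $\sqrt f\ge Z(T^*)$, which contradicts Step~1.

\Step{3: Case (ii)} Assume $T^*<\infty$ and, by symmetry, $g\ge0$ on $[T_1,T^*)$ with $T_1>0$. On this interval we use the variable $r=\int_\theta^{T^*}f\in(0,r_1]$. The function $L(r)=\Gamma(T^*)-\Gamma(\theta)$ is continuous and nondecreasing, and $L(0)=0$. Splitting \eqref{func} at $T_1$, we obtain for $r\le r_1/2$
\[
\sqrt f=A(r)-L(r)B(r)+4\int_r^{r_1}\Theta(r'-r)\big(L(r')-L(r)\big)\,dL(r'),
\]
where $A$ and $B$ are Lipschitz on $[0,r_1/2]$. Define
\[
M_j(r)=\int_r^{r_1}\Theta(r'-r)L(r')^j\,dL(r'),\qquad j=0,1 .
\]
Fatou's lemma and Step~1 give $A(0)+4M_1(0)\le0$. In particular $M_1(0)<\infty$, and
\[
\sqrt f\le Cr+4\big(M_1(r)-M_1(0)\big)-L(r)\big(B(r)+4M_0(r)\big).
\]
If $M_0(0)=\infty$, then $M_0(r)\to\infty$ as $r\to0$, and the last term is nonpositive for small $r$. Otherwise $L(r)\Theta(r)\le M_0(0)$, so that $L(r)\le C\sqrt r$. In both cases the last term is at most $C\sqrt r$ near $r=0$.

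The function $\Theta(s)-1/(4\sqrt{\pi s})$, extended by zero to $s\le0$, is Lipschitz. Therefore, on some interval $(0,r_2]$,
\[
\sqrt f\le C\sqrt r+\frac1{\sqrt\pi}\int_0^{r_1}q(r,r')L(r')\,dL(r'),\qquad q(r,r')=\frac{{\bf 1}_{r'>r}}{\sqrt{r'-r}}-\frac1{\sqrt{r'}} .
\]
For every $r_0>0$, direct integration gives
\[
\int_{r_0}^\infty r^{-3/2}q(r,r')\,dr=\frac2{\sqrt{r_0}}\Big(\frac{\sqrt{(r'-r_0)_+}}{r'}-\frac1{\sqrt{r'}}\Big)\in\Big[-\frac2{\sqrt{r_0r'}},\,0\Big].
\]
Thus $\int_{r_0}^{r_2}r^{-3/2}q\,dr\le2(r_2r')^{-1/2}$ for $r_0<r_2$. This bound is integrable against $L\,dL$, because $M_1(0)<\infty$. With $\ell=\log(r_2/r_0)$, we conclude that $\int_{r_0}^{r_2}r^{-3/2}\sqrt f\,dr\le C(1+\ell)$. H\"older's inequality now gives
\[
\ell^3=\Big(\int_{r_0}^{r_2}\frac{dr}r\Big)^3\le\Big(\int_{r_0}^{r_2}r^{-3/2}\sqrt f\,dr\Big)^2\int_{r_0}^{r_2}\frac{dr}f\le C(1+\ell)^2\,T^* .
\]
This is impossible as $r_0\to0$.\hfill\endproof

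\section{Longtime behavior in the case $g(\theta)=g_\infty$}\label{sec:long}

\begin{theorem}\label{th:long}
Let $g\equiv g_\infty$ be constant. If $g_\infty\ne0$, the solution $(f,\Sigma)$ of \eqref{law} converges to the stationary state~\eqref{flow} as $\theta\to\infty$. If $g_\infty=0$, then
\begin{equation}\label{landau}
\dot f=2\pi^2\big(af^{3/2}-f^2\big).
\end{equation}
In that case $f\to a^2$ if $a>0$, $f=(2\pi^2\theta)^{-1}$ if $a=0$, and $f\sim(\pi^2a\theta)^{-2}$ if $a<0$.
\end{theorem}

{\em Proof.} If $g_\infty=0$, then $\sqrt f=a+Z$. This gives \eqref{landau}, that is, $\frac d{d\theta}f^{-1/2}=\pi^2(\sqrt f-a)$, and the three behaviors follow. From now on we assume, by symmetry, that $g_\infty>0$.

\Step{1: Bounds} We have $0\le\tau_k\le\tau_1\le\sqrt{2N_1}$, $N_k\le N_1$, and
\[
\dot N_1\le g_\infty\sqrt{2N_1}-\pi^2(4N_1-|a|)_+^2N_1 .
\]
All the modes are therefore uniformly bounded. As in \eqref{f32}, $\int_\theta^{\theta+1}f\le C$ for $\theta\ge1$, and so $\tau_1\ge c>0$ for $\theta\ge2$. Since $\tau_1$ is bounded, $\int_1^\infty f=\infty$, and so $Z\to0$. An integration by parts in the formula for $\tau_k$ gives
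\begin{equation}\label{maxp}
\dot N_k=g_\infty^2\lambda_k\int_0^\theta e^{-\lambda_kS_f}(\theta-\theta')\big(f(\theta')-f(\theta)\big)\,d\theta' .
\end{equation}
The sum over $k$ converges locally uniformly, so $f$ is $C^1$. Let $\theta\ge2$ be such that $f(\theta)=\min_{(0,\theta]}f$. All the $\dot N_k(\theta)$ are nonnegative, and thus
\[
0\ge\frac d{d\theta}\sqrt f\ge4g_\infty\tau_1-\pi^2f(Z+4N_1)\ge c-Cf .
\]
Hence $\inf f>0$. By \eqref{func} and \eqref{maxp}, $f$ and $\dot f$ are then bounded on $[1,\infty)$.

\Step{2: Convergence} Choose $\theta_n\to\infty$ with $f(\theta_n)\to\limsup f$. Along a subsequence, $f(\theta_n+\cdot)$ converges locally uniformly to a function $\bar f$ that is maximal at $0$. By dominated convergence,
\[
\bar f(\theta)^{1/2}=a+4g_\infty^2\int_{-\infty}^\theta\Theta(S_{\bar f})(\theta-\theta')\,d\theta'\qquad\text{for all }\theta\in\mathbb R .
\]
Differentiating as in \eqref{maxp}, we obtain at $\theta=0$
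\[
\int_{-\infty}^0|\Theta'(S_{\bar f})|\,|\theta'|\,\big(\bar f(\theta')-\bar f(0)\big)\,d\theta'=0 .
\]
So $\bar f$ is constant on $(-\infty,0]$, and Lemma~\ref{lem:stat} gives $\bar f(0)=f_\infty$. The same argument applies to $\liminf f$. The convergence of $\Sigma$ follows from~\eqref{func}.\hfill\endproof

\section{Properties of the mesoscopic solution}\label{sec:meso}

We return to \eqref{HL}, with $|\alpha-1/2|\le1/4$, so that $D\le1$. A prime now denotes $\partial_\sigma$. We introduce
\[
s=\int_0^tD,\qquad v=\frac{\dot\gamma}D,\qquad\bar a=\alpha-\frac12,\qquad\cL=\partial_s-\partial_\sigma^2+\frac\chi D,
\]
and use $s$ as the time variable. Equation~\eqref{HL} reads $\cL p=-vp'+\delta_0/\alpha$. We decompose
\[
2\alpha p=(1-|\sigma|)_++E+Q,\qquad W(s,\sigma)=\int_\sigma^\infty E(s,\sigma')\,d\sigma',
\]
with $E$ even and $Q$ odd. Then $W(s,0)=\bar a$, $W(s,1)=D$, and $0\le W\le D$ for $\sigma\ge1$. On the half-line $\sigma>0$,
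\begin{equation}\label{EQW}
\cL E=\delta_1-vQ',\qquad\cL Q=-v\big((1-\sigma)_++E\big)',\qquad\cL W=vQ .
\end{equation}
The last equation is obtained by integrating the first. For $\sigma<1$, the term $D^{-1}\int_\sigma^\infty\chi E=1$ cancels the Dirac mass.

We compare the solution with the functions $P$ and $R$ defined on $(0,1)$ by
\[
\partial_sP-P''=v,\qquad\partial_sR-R''=vP,
\]
with zero initial and boundary values, and extended by zero to $\sigma>1$. In the basis $\frac4{k\pi}\sin k\pi\sigma$, their coefficients satisfy
\begin{equation}\label{modes}
\partial_sP_k=-\lambda_kP_k+v,\qquad\partial_sR_k=-\lambda_kR_k+vP_k .
\end{equation}
Finally, we set $n=-R'(s,1^-)=4\sum R_k$ and
\[
U=W-\bar a(1-\sigma)-R,\qquad\zeta=2\pi\int_0^1U\sin\pi\sigma\,d\sigma,\qquad y=\bar a+\zeta+n .
\]

\begin{theorem}[Closure]\label{th:closure}
Assume \eqref{H1}--\eqref{H2}. Fix $\beta\in(4/5,1)$ and let $\eta(s)=e^{-\beta\pi^2s}$. There is $\nu_0>0$ with the following property. If $0<\nu\le\nu_0$ and
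\begin{equation}\label{small}
|v|\le\nu,\qquad|\bar a|\le\nu^2\le\eta\qquad\text{on }[0,s^*],
\end{equation}
then, on $[0,s^*]$:
\begin{itemize}
\item[(i)] $D\le C\eta^2$ and $|Q-P|\le C\eta$;
\item[(ii)] $\zeta\asymp e^{-\pi^2s}$ and $|\partial_s\zeta+\pi^2\zeta|\le C\eta^{3/2}$;
\item[(iii)] $|D-y^2|\le C\eta^{5/2}$ at every $s\ge1$ such that $y>0$ on $[s-1,s]$.
\end{itemize}
The constants and $\nu_0$ depend only on $p_0$ and $\beta$. In addition,
\begin{itemize}
\item[(iv)] for every $s_1>0$ there are $c_1,\nu_1>0$, depending only on $p_0$ and $s_1$, such that $D\ge c_1$ on $[0,\min(s_1,s^*)]$ if $\nu\le\nu_1$.
\end{itemize}
\end{theorem}

The proof uses two linear lemmata. For a function $\vartheta(s,\sigma)$ with values in $[0,1]$ on $\sigma>1$, let
\[
\cL_\vartheta w=\cL w-D^{-1}\chi\,\vartheta\,w(s,1).
\]
On a compact time interval, $\cL_\vartheta$ is the heat operator plus a bounded potential, minus a bounded operator that preserves positivity. Iterating Duhamel's formula therefore gives a comparison principle on every half-line $\sigma>\sigma_0$ with $0\le\sigma_0<1$. It applies to bounded distributional supersolutions that are continuous for $s>0$. Duhamel's formula also shows that $p$ is continuous for $s>0$. Note that nonnegative constants are supersolutions.

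\begin{lemma}[Estimate at the threshold]\label{lem:A}
Let $h>0$. Assume that, on $[s_1-1,s_1]$, we have $D\le h^2$, and $0\le\vartheta\le e^{-(\sigma-1)/h}$ for $\sigma>1$. If $|w|\le M$ and $|\cL_\vartheta w|\le M$ on $[s_1-1,s_1]\times(0,\infty)$, then $|w(s_1,1)|\le28hM$.
\end{lemma}

\begin{proof}
We may assume $h\le1$. Let $\psi$ be the $C^1$ function that equals $1-\sigma^2$ on $[0,1+h]$, satisfies $\psi''=2(1+h)/h$ on $(1+h,1+2h)$, and is constant afterwards. Then $|\psi'|\le4$. The function $B=28h+\psi$ is positive, and $B(0)\ge1$. For $\sigma>1$,
\[
B-\vartheta B(1)\ge28h\big(1-e^{-(\sigma-1)/h}\big)-4\min(\sigma-1,2h)\ge6\min(\sigma-1,h).
\]
Hence $\cL_\vartheta B\ge2$ for $\sigma<1+h$, and $\cL_\vartheta B\ge6/h-4/h\ge2$ for $\sigma>1+h$. By comparison, $|w|\le M(B+s_1-s)$.
\end{proof}

\begin{lemma}[Decay]\label{lem:B}
There is $D_0=D_0(\beta)>0$ with the following property. Assume that $D\le D_0$ for $s\ge s_0$, and let $0\le b\le\beta\pi^2$. Let $w$ be a bounded solution on $\sigma>0$ of
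\[
\cL w=F_0+F_1'+F_2(s)\delta_1,\qquad|w(0,\cdot)|\le1,\qquad|w(s,0)|+|F_0|+|F_1|\le e^{-bs}.
\]
Assume either that $F_2=0$, or that $|F_2|\le1$ and $D\le K^2e^{-2bs}$. Then $|w|\le Ce^{-bs}$, with $C=C(\beta,s_0,K)$.
\end{lemma}

\begin{proof}
Extend $F_1$ by zero, and solve $(\partial_s-\partial_\sigma^2+\pi^2)w_1=F_1'$ on $\mathbb R$ with $w_1(0,\cdot)=0$. The gradient bound for the heat kernel gives $|w_1|\le Ce^{-bs}$. Therefore
\[
|\cL(w-w_1)|\le Ce^{-bs}(1+\chi/D)+|F_2|\delta_1 .
\]
Fix $q\in(\pi\sqrt\beta,\pi)$. Let $\Phi$ be a positive $C^2$ function that equals $\cos q(\sigma-\frac12)$ on $[0,1]$ and is constant for large $\sigma$. If $D_0$ is small and $M$ is large, then
\[
\Psi=e^{-bs+M\min(s,s_0)}\Phi\qquad\text{satisfies}\qquad\cL\Psi\ge c\,e^{-bs}(1+\chi/D).
\]
If $F_2=0$, comparison gives $|w-w_1|\le C\Psi$. Otherwise let $h=Ke^{-bs}$ and $\phi=he^{-(\sigma-1)_+/h}$. Since $\phi''=-\delta_1+\chi\phi/h^2$ and $|\partial_s\phi|\le bh$, we have $\cL\phi\ge\delta_1-bh$. Thus $|w-w_1|\le C\Psi+\phi$.
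\end{proof}

\medskip
{\em Proof of Theorem~\ref{th:closure}.} There are five steps.

\Step{1: Rough bounds} We drop the absorption term and use the free heat kernel, with drift $v$, on $[(s-1)_+,s]$. Since $p$ has mass one, this gives
\[
0\le p\le\|p_0\|_\infty+1+\alpha^{-1}\int_0^1(4\pi r)^{-1/2}dr .
\]
So $E$ and $Q$ are bounded, and $|\cL W|\le C\nu$. The function $\Phi_0=2+\cos(\frac\pi4\min(\sigma,4))$ satisfies $-\Phi_0''+\chi\Phi_0\ge\Phi_0/10$. As $D\le1$, comparison yields $|W|\le C(e^{-s/10}+\nu)$. If $\nu_0$ is small, $D=W(s,1)$ is therefore at most $D_0$ after a time $s_0=s_0(p_0,\beta)$. Lemma~\ref{lem:B} is now available.

\Step{2: Proof of (i)} We have $\nu\le\eta^{1/2}$. Lemma~\ref{lem:B} with $b=\beta\pi^2/2$ thus gives $|Q|\le C\eta^{1/2}$, so that $|vQ|\le C\eta$. With $b=\beta\pi^2$, it then gives $|W|\le C\eta$.

Let $A=\max_{[0,s^*]}D/\eta^2$. For $s\ge1$, Lemma~\ref{lem:A} with $w=W$, $\vartheta=0$ and $h=\sqrt A\,\eta(s-1)$ gives $D\le C\sqrt A\,\eta^2$. For $s\le1$ we have $D\le C\eta^2$. Hence $A\le C$.

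For $s_1\ge1$, the maximum principle on $[s_1-1,s_1]\times[0,1]$ gives
\[
|W-\bar a|\le C\eta(s_1)\big(\sigma(2-\sigma)+s_1-s\big).
\]
So $|E(s_1,0)|=|W'(s_1,0)|\le C\eta(s_1)$. This bound also holds for $s_1\le1$, by Step~1. Lemma~\ref{lem:B}, applied to the first equation in \eqref{EQW}, now yields $|E|\le C\eta$.

By \eqref{modes}, $|P_k|\le\nu/\lambda_k$ and $|R_k|\le\nu^2/\lambda_k^2$. Consequently
\begin{equation}\label{n}
|P'(s,1^-)|\le\nu,\qquad|n|+|\partial_sn|\le C\nu^2 .
\end{equation}
Since $\cL(Q-P)=-vE'-P'(s,1^-)\delta_1$, a last application of Lemma~\ref{lem:B} gives $|Q-P|\le C\eta$.

\Step{3: Proof of (ii)} On $(0,1)$ we have $\partial_sU-U''=v(Q-P)$, with $U(s,0)=0$ and $U(s,1)=D$. Therefore
\[
\partial_s\zeta+\pi^2\zeta=2\pi^2D+2\pi v\int_0^1(Q-P)\sin\pi\sigma\,d\sigma .
\]
The right-hand side lies between $-C\nu\eta$ and $C\eta^{3/2}$. This proves the second claim in (ii). As $3\beta/2>1$, it also gives $\zeta\le Ce^{-\pi^2s}$. Next,
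\begin{equation}\label{W0}
W(0,\sigma)=\alpha\int_{|\sigma'|>\sigma}p_0-\tfrac12(1-\sigma)_+^2 .
\end{equation}
By \eqref{H1}--\eqref{H2}, this is within $|\bar a|$ of a fixed continuous function that is nonnegative, and positive at $\sigma=1$. So $\zeta(0)\ge c>0$ for small $\nu_0$. Since $(1-\beta)/\beta\le1/4$,
\[
e^{\pi^2s}\zeta\ge c-C\nu\eta^{-1/4}\ge c-C\nu^{1/2}\ge c/2 .
\]
This proves (ii). We shall also need the bound
\begin{equation}\label{gap}
\big|U-\pi^{-1}\zeta\sin\pi\sigma\big|\le C\eta^{3/2}\qquad\text{on }[0,1].
\end{equation}
Let $\mathcal T_s$ be the Dirichlet heat semigroup on $(0,1)$. By the maximum principle, $\|U(s)-\mathcal T_1U(s-1)\|_\infty\le C\eta^{3/2}$. On functions orthogonal to $\sin\pi\sigma$, the $L^\infty$ operator norm of $\mathcal T_j$ is at most $Ce^{-4\pi^2j}$. Projecting, and summing over unit time steps, we obtain \eqref{gap}, because $3\beta/2<4$.

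\Step{4: Proof of (iii)} By (ii) and \eqref{n}, $|y|+|\partial_sy|\le C\eta$. On a unit time interval where $y>0$, define $\vartheta=e^{-(\sigma-1)/y}$ and
\[
\widetilde W=\begin{cases}\bar a(1-\sigma)+R+\pi^{-1}\zeta\sin\pi\sigma+y^2,&0\le\sigma\le1,\\ y^2\vartheta,&\sigma>1.\end{cases}
\]
Both pieces have value $y^2$ and slope $-y$ at $\sigma=1$. Let $w=W-\widetilde W$, so that $w(s,1)=D-y^2$. By \eqref{gap} and (i), $|w|\le C\eta^{3/2}$ on the whole half-line.

For $\sigma>1$, the relation $W(s,1)=D$ gives $\cL_\vartheta W=vQ-\vartheta$, while $\cL_\vartheta\widetilde W=\partial_s\widetilde W-\vartheta$. The terms $\vartheta$ cancel, and
\[
\cL_\vartheta w=v(Q-P)-\begin{cases}\pi^{-1}(\partial_s\zeta+\pi^2\zeta)\sin\pi\sigma+2y\,\partial_sy,&\sigma<1,\\(2y+\sigma-1)\,\vartheta\,\partial_sy,&\sigma>1.\end{cases}
\]
Thus $|\cL_\vartheta w|\le C\eta^{3/2}$. Lemma~\ref{lem:A}, with $h=C\eta$, proves (iii).

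\Step{5: Proof of (iv)} By \eqref{W0}, there are $\ell\in(0,1)$ and $c>0$ such that $W(0,\cdot)\ge c$ on $[1-\ell,1+\ell]$ for small $\nu$. Let $q=3\pi/(2\ell)$, $z=z_0e^{-q^2s}$ and $\vartheta=e^{-(\sigma-1)/z}$, and define
\[
\underline W=\begin{cases}q^{-1}z\sin q(1-\sigma)+z^2,&1-\ell\le\sigma\le1,\\z^2\vartheta,&\sigma>1.\end{cases}
\]
We choose $z_0>0$ so small that
\[
z_0\le1/q,\qquad2z_0/q\le c,\qquad e^{-\ell/z_0}\le\tfrac12e^{-2q^2s_1}.
\]
Since $z$ decreases, the computation of Step~4 gives $\cL_\vartheta(W-\underline W)\ge vQ\ge-C\nu$. At $s=0$ we have $W-\underline W\ge-z_0^2e^{-\ell/z_0}$. At $\sigma=1-\ell$ we have $\underline W\le0$, while $W\ge-|\bar a|-C\nu s$ by \eqref{W0} and the maximum principle. Hence $W-\underline W\ge-z_0^2e^{-\ell/z_0}-C\nu(1+s)$. At $\sigma=1$, and for $s\le s_1$, this gives
\[
D\ge\tfrac12z_0^2e^{-2q^2s_1}-C\nu(1+s_1),
\]
which proves (iv).\hfill\endproof

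\section{Macroscopic limit}\label{sec:limit}

We can now prove the main result.

\begin{theorem}[Macroscopic limit]\label{th:main}
Let $p_0$ satisfy \eqref{H1}--\eqref{H2}, and let $\kappa\in(0,1/2)$. Let $(f,\Sigma)$ be a solution of \eqref{law} of size $K$ on $(0,T]$. Define $(f_\eps,\Sigma_\eps)$ from the solution of \eqref{HL} by~\eqref{scaling}. There are $\eps_0>0$ and $C$, depending only on $p_0$, $\kappa$ and $K$, such that
\begin{equation}\label{main}
\Big|\frac{f_\eps(\theta)}{f(\theta)}-1\Big|\le C\Big(\frac\eps{\sqrt\theta}\Big)^\kappa,\qquad|\Sigma_\eps(\theta)-\Sigma(\theta)|\le C\frac{\eps^\kappa}{\sqrt\theta}
\end{equation}
for $0<\eps\le\eps_0$ and $0<\theta\le T$. If $p_0$ is even, then also
\begin{equation}\label{even}
\sup_{[0,T]}|\Sigma_\eps-\Sigma|\le C\eps^{2\kappa/3}.
\end{equation}
\end{theorem}

\begin{remark}
In the two cases of Theorem~\ref{th:exist}, the time $T$ is arbitrary. This covers rest, start-up after a waiting time, cessation, reversal and oscillatory shear, on both sides of the transition.
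\end{remark}

\medskip
{\em Proof.} We take
\[
\beta=(2\kappa+4)/5,\qquad\nu=\eps^{(1+\beta)/4},\qquad\text{so that}\quad\eps\ll\nu^2\ll\eps^\beta .
\]
Note that $5\beta/2=2+\kappa$, $3\beta/2\ge1+\kappa$ and $\beta-1/2\ge\kappa$. In the variables \eqref{scaling}, $s=\int_0^\theta f_\eps$ and $v=\sqrt\eps\,g/f_\eps$. Comparing \eqref{modes} with \eqref{law}, we find
\begin{equation}\label{ident}
n=4\eps N[f_\eps,g],\qquad2\int_0^1\sigma P\,d\sigma=\sqrt\eps\,\Sigma[f_\eps,g].
\end{equation}

\Step{1: The fluidity solves the law approximately} Let $m$ be as in \eqref{reg}. Let $[0,T_\eps]$ be the largest subinterval of $[0,T]$ starting at $0$ on which
\begin{equation}\label{boot}
K\sqrt\eps\le\nu f_\eps,\qquad\nu^2\le\eta,\qquad|y-m\zeta|\le m\zeta/2 .
\end{equation}
All these functions are continuous. For small $\eps$, the inequalities are strict at $\theta=0$, so $T_\eps>0$. Theorem~\ref{th:closure} applies on $[0,T_\eps]$, where $y>0$ and $\eta\asymp\zeta^\beta$. Define
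\[
\xi_\eps=\eps^2/\zeta^2,\qquad m_\eps=y/\zeta=1+\sqrt{\xi_\eps}\,\big(a+4N[f_\eps,g]\big).
\]
Then $m_\eps\asymp1$, $\xi_\eps f_\eps=D/\zeta^2$, and $\dot\xi_\eps=-2\xi_\eps f_\eps\,\partial_s\zeta/\zeta$. Parts (ii) and (iii) of Theorem~\ref{th:closure} give
\begin{equation}\label{res}
|\xi_\eps f_\eps-m_\eps^2|+|\dot\xi_\eps-2\pi^2m_\eps^2|\le C\zeta^\kappa .
\end{equation}
For $s\le1$, this estimate holds simply because $\zeta\asymp1$ and the left-hand side is bounded.

Choose $s_1$, independent of $\eps$, such that the right-hand side of \eqref{res} is at most $m_\eps^2/2$ for $s\ge s_1$. For such $s$, we have $\xi_\eps f_\eps\asymp1$ and $\dot\xi_\eps\asymp1$. For $s\le s_1$, part (iv) gives $D\asymp1$, and hence $\theta\le C\eps^2$, $\xi_\eps\asymp\eps^2$ and $f_\eps\asymp\eps^{-2}$. With $\hat\theta=\theta+\eps^2$, we obtain on all of $[0,T_\eps]$
\begin{equation}\label{orders}
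\xi_\eps\asymp\hat\theta,\qquad f_\eps\asymp1/\hat\theta,\qquad\zeta\asymp\eps\,\hat\theta^{-1/2}.
\end{equation}

\Step{2: Convergence of the fluidity} By \eqref{res} and \eqref{orders}, Lemma~\ref{lem:stab} applies on $(0,T_\eps]$, with $\omega=0$ and a larger $K$. It gives the first estimate in \eqref{main} there, and $|m_\eps-m|\le C\eps^\kappa$. Moreover, $f_\eps\ge c$ and $\eta\ge c\,\eps^\beta$ by~\eqref{orders}. For small $\eps$, the three inequalities in \eqref{boot} are thus strict at $T_\eps$. Hence $T_\eps=T$.

\Step{3: Convergence of the stress} We have $\alpha\tau=\int_0^\infty\sigma Q\,d\sigma$. Let $\varphi$ be smooth, with $\varphi=0$ on $[0,1]$ and $\varphi=\sigma$ on $[2,\infty)$. In the original time variable, $H=\int_0^\infty\varphi Q$ satisfies
\begin{equation}\label{tail}
\Big|\frac{dH}{dt}+H\Big|=\Big|D\int_1^2\varphi''Q+\dot\gamma\int_1^\infty\varphi'E\Big|\le CD\big(\|Q\|_\infty+|\dot\gamma|\big).
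\end{equation}
Here we used that $E\ge0$ on $(1,\infty)$ and $\int_1^\infty E=D$. By \eqref{orders}, $D\asymp(1+t)^{-1}$ and $\eta\asymp(1+t)^{-\beta/2}$. So $|H|\le C(1+t)^{-1}\le C\eta$, and part (i) of Theorem~\ref{th:closure} gives $|\alpha\tau-\int_0^1\sigma P|\le C\eta$. By \eqref{ident},
\[
|\Sigma_\eps-\Sigma[f_\eps,g]|\le C\eps+C\eps^{\beta-1/2}\theta^{-\beta/2}.
\]
On the other hand, \eqref{kernel} and Step~2 give $|\Sigma[f_\eps,g]-\Sigma|\le C\eps^\kappa\theta^{-1/2}$. This proves~\eqref{main}.

If $p_0$ is even, $Q$ and $H$ vanish initially. We have $|\dot\gamma|\le|v|\le C\sqrt\eps\,\hat\theta$. Lemma~\ref{lem:B} with $b=0$, followed by \eqref{tail}, gives $|Q|+|H|\le C\sqrt\eps\,\hat\theta$. Thus $|\Sigma_\eps|+|\Sigma|\le C\hat\theta$. We use this bound for $\theta\le\eps^{2\kappa/3}$, and \eqref{main} for larger $\theta$. This proves~\eqref{even}.\hfill\endproof

\medskip
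Let us compare \eqref{law} with the phenomenological models. At rest it reduces to \eqref{landau}, an equation of the Landau type postulated in~\cite{DAL}, whose exponents and coefficients are now determined. Its solutions decay like $\theta^{-2}$ in the glass and like $\theta^{-1}$ at the transition, as predicted in \cite{SOB,PMS}.

Under shear, the modes $\tau_k$ and $N_k$ obey the equations for the shear stress and the stored energy of upper-convected Maxwell elements. The fluidity is a function of these energies, in the spirit of the model of Phan-Thien and Tanner~\cite{PTT}. Unlike in those models, infinitely many modes are present. They produce the behavior $1-G(s)\sim4\sqrt{s/\pi}$ as $s\to0$, which no finite sum of Maxwell modes has.

Theorem~\ref{th:main} concerns the vicinity of the transition. It says nothing about the limit of slow shear at a fixed $\alpha<1/2$.

\section{Macroscopic limit for the Couette flow}\label{sec:couette}

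We now let the shear rate be determined by the momentum balance. For a viscosity $\mu>0$ and a bounded Lipschitz wall velocity $V$ with $V(0)=0$, consider
\begin{equation}\label{mom}
\begin{aligned}
&\partial_\theta u=\partial_x(\mu\,\partial_xu+\Sigma),\qquad0<x<1,\\
&u(0,x)=0,\qquad u(\theta,0)=0,\qquad u(\theta,1)=V(\theta).
\end{aligned}
\end{equation}

In the \emph{multiscale problem}, the stress at each $x$ is $\Sigma_\eps$. It is computed from \eqref{HL} and \eqref{scaling}, with shear rate $g_\eps=\partial_xu_\eps$ and an even initial condition $p_0$ independent of $x$. This is the model of \cite{CCGL}, with density $\eps^{-4}$ and viscosity $\eps^{-2}\mu$ in the original units. By \cite[Theorem 2.1]{CCGL}, it has a unique global weak solution, with $u_\eps\in C^0_\theta(L^2)\cap L^2_\theta(H^1)$ and $\Sigma_\eps\in C^0_\theta(L^2)$ on bounded time intervals. That theorem requires \eqref{H1} and $\inf_{c\in\mathbb R}\int_{|\sigma+c|>1}p_0>0$. The latter condition follows from \eqref{H1} when $p_0$ is even.

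In the \emph{macroscopic problem}, the stress at each $x$ is $\cS[g]$, where $g=\partial_xu$ and $\cS[g]$ denotes the stress given by~\eqref{law}. For a solution on $[0,T]$, we require that $g$ be continuous and that the solutions of \eqref{law} have a size independent of~$x$.

\begin{theorem}[Hydrodynamic limit]\label{th:couette}
The macroscopic problem has a unique solution for short times, and this solution is global if $a>0$. Let $p_0$ be even and satisfy \eqref{H1}--\eqref{H2}. If the macroscopic solution exists on $[0,T]$, then, for all small $\eps$,
\[
\|\partial_xu_\eps-\partial_xu\|_{L^\infty((0,T)\times(0,1))}+\|\Sigma_\eps-\Sigma\|_{L^\infty((0,T)\times(0,1))}\le C\eps^{1/4}.
\]
\end{theorem}

\begin{lemma}\label{lem:lip}
Suppose that \eqref{law} with shear rate $g$ has a solution of size $K$ on $(0,T]$. There is $\omega_0=\omega_0(K)>0$ such that, if $\|\tilde g-g\|_\infty\le\omega_0$, the solution for $\tilde g$ exists on $(0,T]$ and has size $2K$. Moreover, for almost every $\theta$,
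\[
|\partial_\theta\cS[\tilde g]|\le C,\qquad|\partial_\theta(\cS[\tilde g]-\cS[g])|(\theta)\le C\|\tilde g-g\|_{L^\infty(0,\theta)} .
\]
\end{lemma}

\begin{proof}
Let $\omega=\|\tilde g-g\|_{L^\infty(0,\theta)}$. As long as $1/\tilde f\le2K$, Lemma~\ref{lem:stab} with $\eps=0$ gives $|\tilde f/f-1|\le C\omega\le1/4$ on $(0,\theta]$. The first claim follows by continuity and Theorem~\ref{th:exist}. Next, \eqref{func} gives
\[
\partial_\theta\cS[g]=g-8f\int_0^\theta\Theta(S_f)\,g(\theta')\,d\theta' .
\]
By \eqref{size}, $f\le C/\theta$ and $S_f\ge c(\theta-\theta')/\theta$, so that $f\int_0^\theta S_f^{-1/2}d\theta'\le C$. Since $|S_{\tilde f}/S_f-1|\le C\omega$, we also have $|\Theta(S_{\tilde f})-\Theta(S_f)|\le C\omega S_f^{-1/2}$. Both estimates follow.
\end{proof}

\medskip
{\em Proof of Theorem~\ref{th:couette}.}

\Step{1: An integral equation} Let $g^0$ be the shear rate given by \eqref{mom} with $\Sigma=0$. It is continuous and vanishes at $\theta=0$. Let $\Delta$ be the Neumann Laplacian on $(0,1)$. If $\Sigma(0,\cdot)=0$ and $\partial_\theta\Sigma\in L^2$, a cosine expansion shows that \eqref{mom} is equivalent to
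\begin{equation}\label{volt}
g=g^0+\cK\Sigma,\qquad\cK\phi(\theta)=\frac1\mu\int_0^\theta\big(e^{\mu(\theta-\theta')\Delta}-1\big)\partial_\theta\phi(\theta')\,d\theta' .
\end{equation}
Clearly $\|\cK\phi(\theta)\|_\infty\le C\int_0^\theta\|\partial_\theta\phi\|_\infty$. We may also integrate by parts on $[0,(\theta-h)_+]$ and use $\|\Delta e^{\theta\Delta}\|_{L^\infty\to L^\infty}\le C/\theta$. For $\phi(0,\cdot)=0$ and $0<h\le1$, this gives
\begin{equation}\label{log}
\|\cK\phi(\theta)\|_\infty\le C(1+|\log h|)\sup_{[0,\theta]}\|\phi\|_\infty+C\int_{(\theta-h)_+}^\theta\|\partial_\theta\phi\|_\infty .
\end{equation}

\Step{2: The macroscopic problem} We apply Lemma~\ref{lem:lip} around the zero shear rate. For short times, $g\mapsto g^0+\cK\cS[g]$ is then a contraction on a small ball of continuous functions. The same argument, started from a later time, gives uniqueness and continuation.

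Let $a>0$. Then $f\ge a^2$, so the solution can be continued as long as $g$ stays bounded. Set $A(\theta)=2+\|g\|_{L^\infty((0,\theta)\times(0,1))}$, on a bounded time interval. We have $N\le CA^2$. Since $m\ge1$, we also have $Z^2\le C/\theta$. Hence $f\le CA^4/\theta$ and $|\partial_\theta\Sigma|\le CA^5\theta^{-1/2}$. Moreover, $|\Sigma|\le J:=\int_0^\theta A$. Taking $h=A^{-10}$ in \eqref{log}, we obtain $A\le C+CJ\log A$. It follows that $\dot J=A\le C(1+J)\log(2+J)$, so $A$ remains bounded.

\Step{3: Convergence} Multiplying \eqref{HL} by $\sigma$ gives $d\tau/dt+\tau=\dot\gamma+\int_{-1}^1\sigma p$. Thus
\begin{equation}\label{crude}
|\partial_\theta\Sigma_\eps|\le|g_\eps|+\eps^{-2}|\Sigma_\eps|+\eps^{-5/2}.
\end{equation}
In particular $\partial_\theta\Sigma_\eps\in L^2$, and \eqref{volt} holds for $(g_\eps,\Sigma_\eps)$. The bound $\|e^{\theta\Delta}\|_{L^2\to L^\infty}\le C\theta^{-1/4}$ gives $|g_\eps|\le C_\eps+|\Sigma_\eps|/\mu$. By \eqref{crude} and Gronwall's lemma at fixed $x$, the functions $g_\eps$ and $\partial_\theta\Sigma_\eps$ are bounded. By \eqref{volt}, $\omega(\theta)=\|g_\eps-g\|_{L^\infty((0,\theta)\times(0,1))}$ is therefore continuous, and $\omega(0^+)=0$.

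As long as $\omega\le\omega_0$, we may write
\[
g_\eps-g=\cK\big(\Sigma_\eps-\cS[g_\eps]\big)+\cK\big(\cS[g_\eps]-\cS[g]\big).
\]
Theorem~\ref{th:main}, with $\kappa=2/5$, gives $|\Sigma_\eps-\cS[g_\eps]|\le C\eps^{4/15}$ uniformly in $x$. The time derivative of this difference is at most $C\eps^{-5/2}$, by \eqref{crude} and Lemma~\ref{lem:lip}. We estimate the first term by \eqref{log} with $h=\eps^3$, and the second by Lemma~\ref{lem:lip}. This yields
\[
\omega(\theta)\le C\eps^{1/4}+C\int_0^\theta\omega .
\]
Hence $\omega\le C\eps^{1/4}$, and for small $\eps$ this bound holds up to time $T$. The estimate on the stress follows from \eqref{even} and Lemma~\ref{lem:lip}.\hfill\endproof

\end{document}
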